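# Exact Criterion for Describing a Quasicrystal Structure by One Analytical Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of listing the atoms of a quasicrystal by one analytical formula, with exactly one atom for each node of an average lattice, is solved for all cut and project structures with polytopal windows. The formula may contain sums, products, real constants and integer parts. It exists if and only if the Hadwiger invariants of the windows vanish. The dimensions of the physical and internal spaces are arbitrary, and no self-similarity or Diophantine condition is assumed. When a formula exists, any lattice of the right density can serve as the average lattice. The criterion is applied to octagonal, Penrose and other structures.

## 1. Introduction

The atoms of a quasicrystal [1] are usually specified by a test: a point of a higher-dimensional lattice is kept when its internal coordinate lies in a window. Gouliaev [2] turned this test into explicit formulas for the Penrose and Ammann–Beenker structures, in which a node carries one of 23 or 16 structural cells. The grid method [3] also gives explicit coordinates, in several separate families. Neither description says which quasicrystals can be written like a modulated crystal, by one expression $F(k)$ that gives every atom once as $k$ runs over $\mathbb Z^d$.

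The closest earlier result is the sufficient condition of Duneau and Oguey [4]. A window that tiles the internal space suitably gives a modulated lattice, and this extends to tilings of Penrose type; see also [5]. Grepstad and Lev [6] introduced the Hadwiger-type invariants used below, as necessary conditions in physical dimension $d=1$. For $d\ge2$ a bounded matching with a lattice can exist for Diophantine reasons [7], and it need not come from a dissection of the window into polytopes [8]. Such matchings are obtained from the marriage theorem and give no formula; see the survey [9]. To our knowledge, no necessary and sufficient condition for a formula was known for $d\ge 2$.

Such a condition is proved here. We construct a real flow between the atoms and a lattice, round it to an integer flow, and convert that into a bijection. This is the plan of Marks and Unger [10], but here every step has to be a finite formula, which for the rounding requires a new structure theorem (Proposition 2). Group homology is used as in [11, 12]. Necessity rests on a theorem of Bergelson and Leibman [13].

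## 2. Quasicrystal structures

Let $L=\mathbb Z^n\times\mathbb Z^d$ with $n,d\ge1$. The internal and physical coordinates of $m=(u,x)\in L$ are

$$m^*=u+\Theta x\in A=\mathbb R^n,\qquad \pi(m)=Bx+Cm^*\in\mathbb R^d. \tag{1}$$

Here $B$ is invertible and $\Gamma=\{m^*:m\in L\}$ is dense in $A$. Every cut and project scheme with Euclidean internal space has this form in suitable bases.

Take finitely many shifts $o_i\in\mathbb R^d$ and windows $W_i$, each a nonempty finite union of $n$-dimensional convex polytopes. The structure is

$$\Lambda=\{o_i+\pi(m):m^*\in W_i\},$$

where different pairs $(i,m)$ are assumed to give different atoms. Put $f=\sum_i1_{W_i}$ and $c=\int f$.

A *step function* is a finite linear combination of indicators of polytopes, up to null sets. The integer-valued step functions form a group $P$. At a boundary point $y$ we evaluate a step function as its limit along $y+(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$, $\varepsilon\downarrow0$. This rule respects sums and translations, and it reads the unit cube as $\Pi=[0,1)^n$. It affects $\Lambda$ only when $\Gamma$ meets the boundary of a window.

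A *generalized polynomial* (GP) is a function built from real polynomials by sums, products and the integer part $\lfloor\cdot\rfloor$. If $h$ is a GP with $|h|<c_0$, then $1+\lfloor h/c_0\rfloor$ is the indicator of $h\ge0$. Hence equalities and inequalities between bounded GPs have GP indicators. In particular, any function of finitely many GPs with finite range is a GP.

Call $x$ the *cell* of $m=(u,x)$. The points of the cell $x$ are $(w-\lfloor\Theta x\rfloor,x)$, $w\in\mathbb Z^n$. For a step function $g$ and a GP $h$ on $L$, the sum of $g(m^*)h(m)$ over the cell is

$$\sum_w g(\{\Theta x\}+w)\,h(w-\lfloor\Theta x\rfloor,x). \tag{2}$$

Only a fixed finite set of $w$ contributes, so (2) is a GP in $x$. With $g=f$ and $h=1$ it gives the number $\nu(x)$ of atoms in the cell. For $n=d=2$ and diagonal $\Theta$, this is the description by structural cells in [2].

**Definition.** An *analytical formula* is an injective map $F:\mathbb Z^d\to\mathbb R^d$ with GP coordinates such that $F(k)-Mk$ is bounded for some invertible matrix $M$.

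An *$r$-flag* $\Phi$ is a chain of affine subspaces $V_r\subset\dots\subset V_n=A$ with $\dim V_j=j$, together with a unit normal $\eta_j$ to $V_{j-1}$ in $V_j$ for each $j>r$. A step function $g$ on $V_j$ has the jump

$$\lim_{\varepsilon\downarrow0}\bigl(g(y+\varepsilon\eta_j)-g(y-\varepsilon\eta_j)\bigr),\qquad y\in V_{j-1}.$$

Starting from $g$ on $A$, take $n-r$ successive jumps and integrate over $V_r$ (evaluate, if $r=0$). Call the result $\omega_\Phi(g)$. For a convex polytope it is zero or the signed volume of an $r$-face. The *Hadwiger invariant* [6] is the finite sum

$$H_\Phi(g)=\sum_{\Phi'\in\{\Phi+\gamma\,:\,\gamma\in\Gamma\}}\omega_{\Phi'}(g). \tag{3}$$

For $r=n$ it equals $\int g$.

**Theorem.** *The following are equivalent.*

*(a) $H_\Phi(f)=0$ for all $r$-flags with $r<n$.*

*(b) For every matrix $M$ with $|\det M|=|\det B|/c$ there is an analytical formula $F$ with matrix $M$ and $F(\mathbb Z^d)=\Lambda$.*

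*(c) $\Lambda$ is the disjoint union of the images of finitely many analytical formulas.*

Clearly (b) implies (c). Appendix B proves that (c) implies (a). We now construct the formula from (a).

Write $\tau_\gamma h(m)=h(m-\gamma)$. A *flow* is a finite formal sum $\varphi=\sum_\gamma[\gamma]h_\gamma$. It carries the amount $h_\gamma(m)$ from $m$ to $m+\gamma$, and its balance is

$$\partial\varphi=\sum_\gamma(\tau_\gamma-1)h_\gamma .$$

A flow is a *cycle* if $\partial\varphi=0$. Every *triangle* $[\gamma]h+[\gamma']\tau_\gamma h-[\gamma+\gamma']h$ is a cycle. Cycles modulo triangles form the first homology group of $L$ with the given coefficients.

Let $Y$ be the space of real polynomials on $A$. Let $X$ be the group of functions $L\to\mathbb R/\mathbb Z$ given by real polynomials. Tensor products are over $\mathbb Z$, and translations act on both factors. We evaluate $g\otimes p$ at $m$ as $g(m^*)p(m^*)$ for $p\in Y$, and as $g(m^*)p(m)$ for $p\in X$. Appendix A proves the following two statements.

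**Proposition 1.** *If a real step function $g$ has $H_\Phi(g)=0$ for all flags, including $r=n$, then $g=\partial\varphi$ for a flow with coefficients in $P\otimes Y$.*

**Proposition 2.** *Every cycle with coefficients in $P\otimes X$ is a sum of triangles and of cycles $z\otimes p$. In each such term, $z$ is a cycle with coefficients in $P$ whose steps lie in a subgroup $\Delta\subset L$, and $p\in X$ is $\Delta$-invariant.*

**The real flow.** Opposite facets of $\Pi$ differ by vectors of $\Gamma$ and carry opposite jumps, so $H_\Phi(1_\Pi)=0$ for $r<n$. By (a) and Proposition 1,

$$f-c1_\Pi=\partial\varphi$$

for a flow $\varphi$ that is bounded on $L$. Each cell contains exactly one $m$ with $m^*\in\Pi$. The flow

$$z_0=\sum_{\gamma\in\mathbb Z^n\times\{e_1\}}[\gamma]\,1_{\Pi\cap(\Pi-\gamma^*)}$$

moves this point to the corresponding point of the cell $x+e_1$. Therefore

$$\partial(hz_0)=(h(x_1-1)-h(x_1))1_\Pi$$

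for every function $h$ of $x_1$. In particular $\partial(\varphi-cx_1z_0)=f$.

**The integer flow.** Since $f$ is integer-valued, $\varphi-cx_1z_0$ reduces modulo 1 to a cycle with coefficients in $P\otimes X$. Decompose it by Proposition 2. Replace each $p\in X$ in the decomposition by its representative $\{p\}$ with values in $[0,1)$, which is a bounded GP.

Triangles remain triangles. Each $z\{p\}$ remains a cycle, because $\{p\}$ is still $\Delta$-invariant. We obtain a bounded real cycle $\zeta$ with $\zeta\equiv\varphi-cx_1z_0\pmod1$ at every point of $L$. Hence

$$\psi=\varphi-\{cx_1\}z_0-\zeta$$

is bounded and integer-valued, and

$$\partial\psi=f-b\,1_\Pi,\qquad b(x)=\lfloor cx_1\rfloor-\lfloor c(x_1-1)\rfloor .$$

Summing over cells by (2) gives

$$\nu-b=\sum_e(\tau_e-1)\psi_e, \tag{4}$$

with finitely many steps $e\in\mathbb Z^d$ and bounded integer-valued GPs $\psi_e$ on $\mathbb Z^d$.

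**The labelling.** Place the node $k\in\mathbb Z^d$ in the cell

$$x_c(k)=(\lceil k_1/c\rceil,k_2,\dots,k_d). \tag{5}$$

The cell $x$ then holds $b(x)$ nodes. Divide the cells into cubes of side $\rho$. Each cube holds at least $(c\rho-1)\rho^{d-1}$ nodes. For large $\rho$ the flow in (4) joins only neighbouring cubes, and its net amount between two of them is an integer of size $O(\rho^{d-1})$.

Fix $\rho$ so large that each cube can pay all its outgoing amounts from its own nodes. Transfer those numbers of nodes, choosing them in lexicographic order. By (4), each cube now holds as many nodes as atoms. Match them, ordering the nodes lexicographically and the atoms by $(x,i,w)$.

Let the atom matched to $k$ have data $(x,i,w)$. The triple $(x-x_c(k),i,w)$ ranges over a finite set. It is determined by:

- the residue of $x_c(k)$ modulo $\rho$;
- the rank $k_1-\lfloor c(\lceil k_1/c\rceil-1)\rfloor$ of $k$ in its cell;
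- the values of $b$, $\psi_e$ and the window indicators in (2), at cells within a fixed distance of $x_c(k)$.

All of these are GPs in $k$ with finite range. Hence

$$F(k)=o_i+\pi(w-\lfloor\Theta x\rfloor,x)$$

is an analytical formula with image $\Lambda$ and matrix $M_c=B\operatorname{diag}(1/c,1,\dots,1)$.

Finally, we change the matrix by the shearing method of [14]. Every matrix $T$ of determinant $\pm1$ is a product of elementary shears and possibly a coordinate reflection. Replace each shear by the bijection $k\mapsto k+\lfloor\lambda k_j\rfloor e_i$, $i\ne j$. This gives a GP bijection of $\mathbb Z^d$ at bounded distance from $T$. Composing $F$ with it for $T=M_c^{-1}M$ proves (b). ∎

## 3. Rotational symmetries and other examples

**Paired facets.** Suppose the facets of the windows can be cut into polytopes that are paired by translations in $\Gamma$, with opposite outer normals. This is the closeness condition of Katz and Gratias [15], under which phason flips neither create nor destroy atoms. The first jumps cancel in (3), so every such structure has an analytical formula. Examples are the zonotopes generated by vectors of $\Gamma$, including the icosahedral triacontahedron. The condition also holds for every centrally symmetric convex polytope with vertices in $\Gamma$ and centrally symmetric facets.

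**Octagonal structures.** Let $\Gamma=\mathbb Z[e^{i\pi/4}]\subset\mathbb C$, and let $W$ be any regular octagon with a horizontal edge of length $s$. The Ammann–Beenker structure has $s=1$. A formula exists exactly when $s\in\mathbb Z[\sqrt2]$.

Indeed, such $s$ give zonotopes generated by vectors of $\Gamma$. Conversely, consider 0-flags with horizontal $V_1$. The endpoints

$$a,\quad a+s,\quad a+i(1+\sqrt2)s,\quad a+s+i(1+\sqrt2)s$$

of the horizontal edges have signs $+,-,-,+$. So (a) requires $s\in\Gamma$ or $i(1+\sqrt2)s\in\Gamma$. Both mean $s\in\mathbb Z[\sqrt2]$.

**Penrose structure.** Choose a generic vertical direction in a regular pentagrid. Every crossing is the lowest corner of exactly one mesh, and every mesh has one lowest corner. The crossings of two given grids are indexed by $\mathbb Z^2$, so de Bruijn's expression [3] lists the vertices by ten analytical formulas. The theorem merges them into one, with any average lattice of the right density.

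**Stacked prisms.** Let $n=3$. Let $K_1,K_2$ be parallelograms of equal area in one plane, both spanned by vectors of $\Gamma$, and let $\gamma\in\Gamma$ be transverse to that plane. For every real $h\in(0,1)$ the window

$$(K_1+[0,h]\gamma)\cup(K_2+[h,1]\gamma)$$

satisfies (a). Its indicator is that of $K_2+[0,1]\gamma$ plus the prism of height $h$ over $1_{K_1}-1_{K_2}$. The side facets of this prism are paired. Its two ends carry $\pm(1_{K_1}-1_{K_2})$, whose planar invariants all vanish. No dissection of $K_1$ into $K_2$ is needed.

**Intervals.** For $n=1$ and one interval, (a) says that its length belongs to $\Gamma$. For $d\ge2$ and almost every $\Theta$, all intervals give structures at bounded distance from a lattice [7, Theorem 1.2(2)]. Thus a bounded matching exists for every length, but a formula exists for only countably many.

## 4. Conclusion

A quasicrystal with polytopal windows is a modulated lattice with a finite analytical expression exactly when the sums (3) vanish for $r<n$. This is a finite list of conditions on the faces of the windows. If one of them fails, no finite family of analytical formulas lists the atoms. The construction can give long expressions, and we have not tried to minimize them. Curved windows and unbounded modulations are not covered.

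## Appendix A. The flows

In this appendix $A$ is any real vector space of dimension $n\ge0$ with a Lebesgue measure. The map $m\mapsto m^*$ is any homomorphism from a lattice $L$ to $A$, with image $\Gamma$. A subspace is *rational* if it is spanned by elements of $\Gamma$, and $\Omega$ is the set of rational lines. We use the long exact sequence and the Hochschild–Serre spectral sequence of group homology [16].

### A.1. Cones

Put $t^a=\exp(-a\cdot\xi)$, with $\xi$ in the complexified dual of $A$, and $\hat g=\int g(y)t^y\,dy$. The cone $a+\operatorname{cone}(v_1,\dots,v_n)$ has transform

$$\frac{t^a\,|\det(v_1,\dots,v_n)|}{(v_1\cdot\xi)\cdots(v_n\cdot\xi)}. \tag{6}$$

Let $Q=Q(A)$ be the group generated by these meromorphic functions, with $Q=\mathbb Z$ for $n=0$. It is torsion-free, and its elements have only simple poles. The $t^a$ are linearly independent over the rational functions. Hence $Q=\bigoplus_{a\in A}t^aQ^\circ$, where $Q^\circ$ is generated by (6) with $a=0$.

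For a set $\Sigma$ of lines through the origin, let $Q_\Sigma$ consist of the elements whose polar hyperplanes are among the $\ell^\perp$, $\ell\in\Sigma$.

Replacing $v_i$ by $-v_i$ only changes the sign of (6). So, for a generic real $\theta$, a given $q\in Q$ is the transform of an integer combination $g$ of cones with $\theta\cdot v_i>0$. The transform converges on $\operatorname{Re}\xi=\theta$ and determines $g$.

We have $Q_\emptyset=P$. The transform of a polytope is the sum of the transforms of its vertex cones [17], which gives $P\subset Q_\emptyset$. Conversely, let $q$ be entire. A polynomial multiple of $q$ is the transform of a distribution with finite support. By [18, Theorem 7.3.2], an entire quotient of such a transform by a polynomial is the transform of a compactly supported distribution. By uniqueness, $g$ has compact support.

For $\ell=\mathbb Rv$, give $A/\ell$ the quotient measure normalized by $v$, and put

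$$\operatorname{res}q=((v\cdot\xi)q)|_{\ell^\perp}.$$

Write $\Sigma/\ell$ for the set of images in $A/\ell$ of the lines of $\Sigma$. The next lemma is of the deletion–restriction type known for hyperplane arrangements; compare [19].

**Lemma 1.** *For $\ell\notin\Sigma$, the translation-equivariant sequence*

$$0\to Q_\Sigma(A)\to Q_{\Sigma\cup\{\ell\}}(A)\xrightarrow{\operatorname{res}}Q_{\Sigma/\ell}(A/\ell)\to0 \tag{7}$$

*is exact, and it remains exact after tensoring with any abelian group.*

*Proof.* We may assume $\Sigma$ finite. The residue of (6) is zero or, up to sign, a generator of $Q(A/\ell)$. Restriction creates no poles outside $\Sigma/\ell$. The residue vanishes exactly when the simple pole on $\ell^\perp$ is absent. It remains to prove surjectivity.

Call *elementary* the transform of $K+\operatorname{cone}(w_1,\dots,w_j)$, where the $w_i$ are independent vectors on lines of $\Sigma$ and $K$ is a convex polytope spanning a complementary affine subspace. These transforms lie in $Q_\Sigma$. Each elementary element of $Q_{\Sigma/\ell}(A/\ell)$ is the residue of an elementary element of $Q_{\Sigma\cup\{\ell\}}(A)$: lift $K$ and the $w_i$, and add the edge $v$.

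Induct on $n$ and then on $|\Sigma|$, starting from $Q_\emptyset=P$. This proves together that res is onto and that elementary elements generate each $Q_\Sigma$. The last assertion holds because the quotient in (7) is torsion-free. ∎

**Lemma 2.** *Let $\Sigma\supset\Omega$ and let $Z$ be any $\Gamma$-module. Then $H_j(\Gamma;Q_\Sigma\otimes Z)=0$ for $j>0$, and $H_0(\Gamma;Q_\Sigma\otimes Z)$ embeds in $H_0(\Gamma;Q\otimes Z)$.*

*Proof.* Since $\Gamma$ acts freely on $A$, the module $Q\otimes Z$ is induced from the trivial group and has no higher homology. Induct on $n$; the case $n=0$ is trivial.

If $\ell\notin\Sigma$, then $\Gamma$ embeds in $A/\ell$, and $\Sigma/\ell$ contains all rational lines there. So the last term of (7), tensored with $Z$, has no higher homology. Adding $\ell$ to $\Sigma$ is therefore injective on every $H_j$. Passing to the direct limit over finite sets of added lines proves the lemma. ∎

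### A.2. Proof of Proposition 2

For a subgroup $\Delta\subset L$ and a $\Delta$-invariant $p\in X$, the map $g\mapsto g\otimes p$ induces

$$H_j(\Delta;P)\to H_j(L;Q_\Sigma\otimes X).$$

Call sums of classes in the images of these maps *split*. We prove by induction on $n$ that all classes are split, for every $j$ and every $\Sigma\subset\Omega$. Proposition 2 is the case $j=1$, $\Sigma=\emptyset$.

First let $\Sigma=\Omega$, which includes the case $n=0$. Expansion in binomial coefficients shows that, for a primitive $\gamma\in L$, the operator $\tau_\gamma-1$ maps $X$ onto itself. Its kernel is the corresponding group for $L/\mathbb Z\gamma$.

The kernel $L_0$ of $m\mapsto m^*$ is a direct summand of $L$, say of rank $l$. Applying the preceding fact along a basis of $L_0$ shows that $H_j(L_0;X)$ is $X^{L_0}$ for $j=l$ and zero otherwise. Since $L_0$ acts trivially on the torsion-free group $Q_\Omega$,

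$$H_j(L;Q_\Omega\otimes X)=H_{j-l}(\Gamma;Q_\Omega\otimes X^{L_0}).$$

By Lemma 2 this vanishes unless $j=l$. In that degree it is generated by the classes $[L_0]\otimes q\otimes p$, where $[L_0]$ is the fundamental class.

We may take $q\in P$. Indeed, a rational line $\ell$ contains a primitive element $\gamma$ of $\Gamma$. This element acts trivially on $Q(A/\ell)$, and $\tau_\gamma-1$ is onto on $X^{L_0}$. So the last term of (7), tensored with $X^{L_0}$, has $H_0=0$, and adding a rational line is onto on $H_0$. Thus all classes are split, with $\Delta=L_0$.

For general $\Sigma\subset\Omega$, every class therefore becomes split after finitely many rational lines are added. It suffices to show that a class which becomes split after adding one line $\ell$ is already split.

Split classes come from $P\otimes X$, so after subtracting one we may assume that the image is zero. The class is then $\delta y$, where $\delta$ is the connecting map of (7) and

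$$y\in H_{j+1}(L;Q_{\Sigma/\ell}(A/\ell)\otimes X).$$

By induction $y$ is a sum of classes $w\otimes p$ with $w\in H_{j+1}(\Delta;P(A/\ell))$. Naturality gives $\delta(w\otimes p)=(\delta_0w)\otimes p$, where $\delta_0$ is the connecting map of (7) for the group $\Delta$ and $\Sigma=\emptyset$. Since $\delta_0w\in H_j(\Delta;P(A))$, the class is split. ∎

### A.3. Proof of Proposition 1

Put $N_\Sigma=Q_\Sigma\otimes Y$. Identify $q\otimes p$ with $p(-\partial_\xi)q$, the transform of a piecewise polynomial. This identification is injective, by the uniqueness noted in A.1. Translation by $a$ is multiplication by $t^a$. Write $IN_\Sigma$ for the sum of the subspaces $(t^\gamma-1)N_\Sigma$, $\gamma\in\Gamma$.

Let $\Sigma\subset\Omega$, and let $V$ be a rational subspace containing no line of $\Sigma$. Every $h\in N_\Sigma$ restricts meromorphically to $V^\perp$. By l'Hôpital's rule in a generic transverse direction, the restriction is a finite sum

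$$\sum_{a\in A/V}R_a(\xi)\,t^a$$

with rational functions $R_a$. Call $h$ *balanced* if, for every such $V$, the sum of the $R_a$ over each $\Gamma$-orbit is zero. Elements of $IN_\Sigma$ are balanced, and a balanced element remains balanced when $\Sigma$ grows.

*The transform of the function $g$ in Proposition 1 is balanced in $N_\emptyset$.* We use the iterated divergence theorem, as in [20, 21]. Fix $V$ and a generic real $\xi\in V^\perp$. Let $g'$ be a step function on an affine subspace $U$ whose direction is not contained in $V$. Then

$$\int_Ug't^y\,dy=\sum_{U'}\frac{\xi\cdot\eta_{U'}}{|\xi_U|^2}\int_{U'}(\text{jump of }g')\,t^y\,dy .$$

Here $U'$ runs over the hyperplanes of $U$, the normals $\eta_{U'}$ are chosen to depend only on directions, and $\xi_U$ is the orthogonal projection of $\xi$ on the direction of $U$.

Iterate until the direction lies in $V$, when the exponential is constant. This gives

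$$\hat g|_{V^\perp}=\sum_\Phi R_\Phi(\xi)\,\omega_\Phi(g)\,t^{a_\Phi}.$$

The point $a_\Phi\in A/V$ is the image of the smallest member of $\Phi$, and $R_\Phi$ is unchanged when $\Phi$ is translated. Each $\Gamma$-orbit of flags contributes $R_\Phi H_\Phi(g)=0$ to the corresponding orbit sum, as claimed.

*Every balanced $h\in N_\Sigma$ lies in $IN_\Sigma$.* Induct on $n$; the case $n=0$ is trivial. We have $Q\otimes Y=\bigoplus_at^a(Q^\circ\otimes Y)$, and $Q^\circ\otimes Y$ consists of rational functions. So the condition for $V=0$ says that $h$ vanishes in $H_0(\Gamma;Q\otimes Y)$. By Lemma 2, $h\in IN_\Omega$.

Only finitely many added lines are involved. It therefore suffices to treat a balanced $h\in N_\Sigma\cap IN_{\Sigma\cup\{\ell\}}$, where $\ell=\mathbb R\gamma\notin\Sigma$ and $\gamma\in\Gamma$.

By (7), the class of $h$ in $H_0(\Gamma;N_\Sigma)$ comes from $H_1(\Gamma;Q_{\Sigma/\ell}(A/\ell)\otimes Y(A))$. The operator $\tau_\gamma-1$ is onto on $Y(A)$, with kernel $Y(A/\ell)$. Hence this homology group equals

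$$H_0(\Gamma/\mathbb Z\gamma;N_{\Sigma/\ell}(A/\ell)),$$

with classes represented by cycles $[\gamma]\bar h$. Applying the connecting map, we get

$$h\equiv(t^\gamma-1)\tilde h\pmod{IN_\Sigma}, \tag{8}$$

where $\tilde h\in Q_{\Sigma\cup\{\ell\}}(A)\otimes Y(A/\ell)$ lifts some $\bar h\in N_{\Sigma/\ell}(A/\ell)$.

Take $v=\gamma$ in the definition of res. Polynomials in $Y(A/\ell)$ act by derivatives tangent to $\ell^\perp$, so the right side of (8) restricts to $-\bar h$ on $\ell^\perp$.

A rational subspace of $A/\ell$ containing no line of $\Sigma/\ell$ has a rational preimage containing no line of $\Sigma$. Since $h$ is balanced, (8) shows that $\bar h$ is balanced. By induction its class is zero. So is the class of $h$, which is its image under the connecting map.

With $\Sigma=\emptyset$, the two statements give $g\in I(P\otimes Y)$, which is Proposition 1. ∎

## Appendix B. Necessity of the criterion

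Assume (c). We use three published results.

1. A bounded GP map $\mathbb Z^d\to\mathbb R^l$ is well distributed with respect to the image of Lebesgue measure on a cube under a piecewise polynomial, hence semialgebraic, map [13, Theorem B].
2. The volume of the fibres of a bounded semialgebraic family is definable in $\mathbb R_{\mathrm{an},\exp}$ [22].
3. The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal [23].

Below, "definable" refers to this structure. We use the standard monotonicity, cell decomposition and dimension theorems [24].

**A flow given by GPs.** Consider one formula $F$ from (c). After composing with shears as in Section 2, its matrix is $M_a$ for some $a>0$. Let $x(k)$ be the cell of the atom $F(k)$.

The difference $x(k)-x_a(k)$ is bounded, so there are finitely many candidates $(x-x_a(k),i,w)$ for this atom. Each is tested by a window indicator and an equality of bounded GPs. Hence $x(k)$ is a GP. So is the bounded function

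$$x\mapsto\#\{k:x_a(k)=x,\ x(k)=x+e\},$$

since the nodes in the cell $x$ have $k_1=\lfloor a(x_1-1)\rfloor+j$ with bounded $j$.

These functions form a flow from the nodes to the atoms of $F$. The number of nodes in the cell $x$ is $a+(\tau_{e_1}-1)\{ax_1\}$. Adding over all the formulas gives a constant $c'$ and finitely many bounded GPs $\varphi_e$ such that

$$\nu-c'=\sum_e(\tau_e-1)\varphi_e\quad\text{on }\mathbb Z^d. \tag{9}$$

**Averaging.** Apply the first result to $x\mapsto(\{\Theta x\},\varphi_e(x))$, obtaining a semialgebraic map $(\sigma_1,\sigma_2)$ on a cube. Since $\Gamma$ is dense, $\sigma_1$ is uniformly distributed on $\Pi$. The signed measure

$$E\mapsto\int_{\sigma_1^{-1}(E)}\sigma_2$$

therefore has a bounded density $h_e$, which we extend by zero outside $\Pi$. For continuous $\mathbb Z^n$-periodic $G$, the mean of $G(\Theta x)\varphi_e(x)$ is $\int Gh_e$.

The distribution function of this measure is a difference of volumes of semialgebraic families, so it is definable. It is $C^n$ outside a set of smaller dimension. Its mixed derivative is a definable representative of $h_e$.

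Multiply (9) by $G(\Theta x)$ and take means. It follows that

$$g=f-c'1_\Pi-\sum_e(\tau_{\Theta e}-1)h_e$$

has zero $\mathbb Z^n$-periodization almost everywhere. Thus $g=\sum_u(1-\tau_{-u})(g1_{\Pi+u})$ almost everywhere, with finitely many nonzero terms. Consequently

$$f-c'1_\Pi=\sum_\gamma(\tau_\gamma-1)g_\gamma\quad\text{a.e.}, \tag{10}$$

for finitely many $\gamma\in\Gamma$ and bounded, compactly supported, definable functions $g_\gamma$.

**The invariants extend to these functions.** Let $g$ be such a function on $V_j$. By monotonicity its one-sided limits exist, so its jump on a hyperplane is again bounded, compactly supported and definable.

If $g$ vanishes almost everywhere, it vanishes outside a definable set of dimension less than $j$. For almost every point of the hyperplane, a short punctured normal segment avoids that set. So the jump also vanishes almost everywhere.

The discontinuities of $g$ have dimension less than $j$. Hence only finitely many hyperplanes of a given direction carry a jump that is nonzero on a set of positive measure.

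Iterating these observations shows that (3) is still a finite sum. It defines a linear, $\Gamma$-invariant functional that ignores null sets. Applying it to (10) gives $H_\Phi(f)=c'H_\Phi(1_\Pi)=0$ for $r<n$, which is (a). ∎
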